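\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\L{\Lambda}
\def\x{\bm{x}}
\def\y{\bm{y}}
\def\z{\bm{z}}
\def\b{\bm{b}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Rational points on quadrics of large height]{The optimal decay of the number of rational points on a quadric with its height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a primitive non-singular integral quadratic form in $n\ge4$ variables. We bound the number of its primitive zeros of size at most $B$ in terms of $B$ and the height $\|Q\|$ alone, with best possible exponents. For four variables the bound is $B^2\|Q\|^{-1/3+\epsilon}+B$ if the discriminant is not a square, and $B^2\|Q\|^{-1/3}\log B+B^2$ if it is.
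\end{abstract}

\maketitle

\section{Introduction}

Let $Q\in\Z[x_1,\dots,x_n]$ be a non-singular quadratic form with coprime coefficients, and let $\|Q\|$ be the largest of their absolute values. We study the number $N(Q,B)$ of primitive $\x\in\Z^n$ satisfying $Q(\x)=0$ and $\max|x_i|\le B$.

For a fixed isotropic form in $n\ge4$ variables, $N(Q,B)$ has order $B^{n-2}$, with an extra factor $\log B$ when $n=4$ and $\disc(Q)$ is a square \cite{HB96}. Heath-Brown \cite[Theorem 2]{HB02} showed that $N(Q,B)\ll_{n,\epsilon}B^{n-2+\epsilon}$ uniformly in $Q$. For $n=4$, Comtat \cite{Comtat} sharpened this to $O(B^2)$, or $O(B^2\log B)$ for square discriminants, as conjectured by Browning and Heath-Brown \cite{BHB18}. These bounds are attained by forms with small coefficients. We determine how they improve as the coefficients grow.

\begin{theorem}\label{four}
Let $Q$ be a primitive non-singular quadratic form in four variables. For $B\ge2$ and $\epsilon>0$ we have
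$$
N(Q,B)\ll\begin{cases}
B^2\|Q\|^{-1/3+\epsilon}+B&\text{if $\disc(Q)$ is not a square,}\\
B^2\|Q\|^{-1/3}\log B+B^2&\text{otherwise.}
\end{cases}
$$
The implied constant depends only on $\epsilon$ in the first case, and is absolute in the second.
\end{theorem}

Estimates that decrease with the discriminant were given in \cite{BHB18}, and for diagonal forms by Browning \cite{Br} and by Browning and Verzobio \cite{BV}. They can be sharper than Theorem \ref{four} for typical forms of moderate height. However, they involve further invariants of $Q$ or hypotheses on it, and each contains a term of size at least $B^{4/3}$, which comes from slicing the surface by planes.

In more variables, \cite[Theorem 1.2]{Comtat} gives the bound $O(B^{n-2})$ for the points that lie on no $\Q$-line of the quadric. The next result counts all the points.

\begin{theorem}\label{many}
Let $Q$ be a primitive non-singular quadratic form in $n\ge5$ variables. For $B\ge2$ and $\epsilon>0$ we have
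$$N(Q,B)\ll_{n,\epsilon}B^{n-2}\|Q\|^{-\frac{n-2}{2n-2}+\epsilon}+B^{n-3+\epsilon}.$$
\end{theorem}

None of the exponents can be improved, whatever the relative sizes of $B$ and $\|Q\|$.

\begin{theorem}\label{lower}
Let $n\ge4$, $B\ge2$ and $H\ge1$. There is a primitive form $Q$ in $n$ variables, of negative discriminant, with $\|Q\|\ge H$ and
$$N(Q,B)\gg_n B^{n-2}H^{-\frac{n-2}{2n-2}}+B^{n-3}.$$
For $n=4$ there is also one of non-zero square discriminant with $\|Q\|\ge H$ and $N(Q,B)\gg B^2H^{-1/3}\log B+B^2$.
\end{theorem}

Thus the second bound in Theorem \ref{four} is sharp up to a constant. We have not been able to remove the factor $\|Q\|^\epsilon$ from the other bounds. The factor $B^\epsilon$ in Theorem \ref{many} cannot be deleted for $n=5,6$, since $x_1x_2-x_3x_4+hx_5x_n$ has $\gg B^{n-3}\log B$ primitive zeros in the box for every $h$.

For curves, a saving in the height of the equation goes back to Ellenberg and Venkatesh \cite{EV} and Walsh \cite{Walsh}. The difficulty in higher dimension is that a variety of large height may contain subvarieties of small height. We pass repeatedly to the $p$-adic sublattices used in \cite[Lemma 8]{BHB05} and \cite{Comtat}, and follow the heights of all subvarieties of bounded degree along the way. They are controlled by a single function, modelled on the one that Eskin, Margulis and Mozes \cite{EMM} built from the covolumes of linear subspaces.

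\section{Preliminaries}

Throughout, $Q$ is primitive and non-singular, $X\subset\P^{n-1}$ is the quadric $Q=0$, and
$$m=n-2\ge2,\qquad \theta=\frac{m}{2m+2}.$$
Until the last section we write $H=\|Q\|$. We call $Q$ \emph{split} if $n=4$ and $\disc(Q)$ is a square. A \emph{variety} is a closed subvariety of $X$, defined and irreducible over $\Q$. Implied constants may depend on $n$, on $\epsilon$, and on the degrees of the varieties and polynomials involved. We take $\epsilon$ small and rescale it freely.

By a \emph{lattice} we mean a subgroup $\L\subset\Z^n$ of finite index, together with a Euclidean norm $|\cdot|$ on $\R^n$. Let $s_1\le\dots\le s_n$ be its successive minima, so that $\det\L\asymp s_1\cdots s_n$. There is a \emph{reduced basis} $\b_1,\dots,\b_n$, for which $|\b_i|\asymp s_i$ and the $i$-th coordinate of any $\x$ is $O(|\x|/s_i)$; see \cite[Lemma 2.3]{BHB18}. Put
$$S(\L)=\{[\x]\in X(\Q):\x\in\L,\ 0<|\x|\le1\}.$$

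We use polynomials $P$ in a vector $\x$, and also polynomials in several linear forms $u_0,\dots,u_k$. We call $P$ \emph{integral} or \emph{primitive} if it is so in the coordinates given by a basis of $\L$, the coordinates of $u$ being the $u(\b_j)$. We write $|P|$ for the maximum modulus of $P$ on the unit ball, or on the product of the dual unit balls. Then $|PP'|\asymp|P||P'|$. Every $u$ whose coordinates are less than a small multiple of $s_1$ has $|u|\le1$. Hence
\begin{equation}\label{liou}
|P|\gg s_1^g
\end{equation}
for any non-zero integral $P(u_0,\dots,u_k)$ which is homogeneous of degree $g$.

Let $Q_\L$ be the positive multiple of $Q$ that is primitive for $\L$, and let $\Delta_\L\in\Z$ be its Hessian determinant in a basis of $\L$. For $R\ge2$, we say that $\L$ is \emph{$R$-bounded} if $R^{-1}\le s_1\le s_n\le R$ and $|Q_\L|\le R$. This implies $|\Delta_\L|\le R^{O(1)}$. In the proofs we may always assume that $R$ is large.

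We recall some standard facts on Chow forms, for which see \cite{Ph} and \cite[\S4.3]{BGS}. Let $Y$ be a variety of dimension $k$ and degree $e$. Its Chow form $C_Y(u_0,\dots,u_k)$ is square-free, has degree $e$ in each $u_i$, and vanishes exactly when the $u_i$ have a common zero on $Y$. We take it to be primitive. Let $Y_p$ be the reduction of $Y$ modulo $p$ with respect to $\L$. This is a cycle of dimension $k$ and degree $e$, whose Chow form is $C_Y\bmod p$.

For general $u_1,\dots,u_k$ we have $C_Y=c\prod_{i=1}^eu_0(\z_i)$, where the $[\z_i]$ are the points of $Y$ at which $u_1,\dots,u_k$ vanish. If $F$ is an integral form of degree $d$ not vanishing identically on $Y$, then
\begin{equation}\label{res}
\Res(Y,F):=c^d\prod_{i=1}^eF(\z_i)=a\prod_WC_W(u_1,\dots,u_k)^{\mu_W}.
\end{equation}
Here $a$ is a non-zero integer, and $\sum\mu_WW$ is the cycle of degree $de$ cut out on $Y$ by $F$. The last product is empty if $k=0$.

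Our basic invariant is the reciprocal of the normalised height,
$$\alpha(Y)=\alpha_\L(Y)=|C_Y|^{-1/((k+1)e)}.$$
For a primitive zero $\x\in\L$ we have $\alpha([\x])=1/|\x|$, and in general \eqref{liou} gives
\begin{equation}\label{triv}
\alpha(Y)\ll1/s_1.
\end{equation}
Passing to a sublattice multiplies $C_Y$ by an integer, and so cannot increase $\alpha(Y)$. Nor can enlarging the norm. Since $C_X=\pm Q_\L(u_0\wedge\dots\wedge u_m)$ in a basis of $\L$, we have
\begin{equation}\label{alphaX}
\alpha(X)^{-(2m+2)}=|Q_\L|(\det\L)^2.
\end{equation}
Let $\L(B)$ be $\Z^n$ with $|\x|^2=\sum x_i^2/(nB^2)$. For this lattice
\begin{equation}\label{std}
N(Q,B)\le2\,\#S(\L(B)),\qquad s_1\asymp B^{-1},\qquad\alpha(X)^m\asymp B^mH^{-\theta}.
\end{equation}

Let $|F|_Y$ be the maximum of $|F(\z)|$ over complex unit vectors $\z$ with $[\z]\in Y$. An integral form with $|F|_Y<1$ vanishes on $S(\L)\cap Y$. Our first lemma is the arithmetic B\'ezout inequality.

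\begin{lemma}\label{bez}
With $Y$, $F$ and $W$ as in \eqref{res}, we have
$$\alpha(Y)^{k+1}\ll|F|_Y^{1/d}\max_W\alpha(W)^k,$$
where the last factor is omitted if $k=0$.
\end{lemma}

\begin{proof}
Take $|u_i|\le1$ and $|\z_i|=1$. Then $c\ll|C_Y|$, whence $|\Res(Y,F)|\ll|C_Y|^d|F|_Y^e$. The right side of \eqref{res} has norm $\gg(\max_W\alpha(W))^{-kde}$. Now take $de$-th roots.
\end{proof}

The next lemma is a uniform version of one of Zhang's inequalities \cite{Zh}. Explicit estimates of this kind were obtained from Chow forms by David and Philippon \cite{DP}, with a loss in the exponent, and without that loss by Liu \cite{Liu} for hypersurfaces. We need the sharp exponent in every codimension.

\begin{lemma}\label{small}
Given $e_0$ and $\epsilon$, there is $d=d(n,e_0,\epsilon)$ with the following property. If $\L$ is $R$-bounded and $\deg Y\le e_0$, then some integral form $F$ of degree $d$ satisfies
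$$0<|F|_Y^{1/d}\ll R^\epsilon\max(\alpha(Y),R^{-1}).$$
\end{lemma}

\begin{proof}
Let $k$ and $e$ be the dimension and degree of $Y$. Use the coordinates $x_i$ of a reduced basis, and let $A$ be the homogeneous coordinate ring of $Y$ over $\Q$. Put $r=ne_0$, take $d>r$, and write $l=d-r$ and $s=\dim A_d$. Chardin \cite{Ch} proved that $s\le e\binom{d+k}k$. The images of the integral forms of degree $d$ make up a free group $\Gamma\subset A_d$ of rank $s$, and $|\cdot|_Y$ is a norm on $A_d\otimes\R$.

Choose rational linear forms $t_0,\dots,t_k$ with no common zero on $Y$. Each $x_i$ satisfies a homogeneous monic equation of degree at most $e$ over $\Q[t_0,\dots,t_k]$. Therefore $A_j=\sum_it_iA_{j-1}$ for $j>r$. It follows that $A_d$ has a basis $t^{\nu_j}f_j$ $(1\le j\le s)$, where the $\nu_j$ are multi-indices with $|\nu_j|=l$ and the $f_j$ are monomials of degree $r$. Let $\Theta(u_0,\dots,u_k)$ be the determinant of the elements $u^{\nu_j}f_j$ with respect to a basis of $\Gamma$. It is a non-zero integral polynomial, homogeneous of degree $ls$.

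We claim that $C_Y^M\mid\Theta$, where $M=\binom{l+k}{k+1}$. Suppose that the $u_i$ all vanish at a smooth point $z\in Y(\C)$. In an affine chart, choose $k$ affine-linear functions as local coordinates on $Y$ at $z$. The Taylor coefficients $c_\kappa$ with $|\kappa|<l$ are independent linear functionals on $A_d\otimes\C$, because this space contains all polynomials of degree at most $d$ in the local coordinates. For any tuple $v$ of linear forms, $c_\kappa((u+\zeta v)^{\nu_j}f_j)$ is divisible by $\zeta^{l-|\kappa|}$. Completing the $c_\kappa$ to a basis of the dual space, we see that $\Theta$ vanishes at $u$ to order at least $\sum_{|\kappa|<l}(l-|\kappa|)=M$. Such $u$ are dense in the hypersurface $C_Y=0$, and the claim follows.

By Gauss's lemma $\Theta/C_Y^M$ is integral. Its degree is
$$g=ls-le\binom{l+k}k\le ls\left(1-\binom{l+k}k\Big/\binom{d+k}k\right)\le krs.$$
By \eqref{liou} there are real $u_i$ with $|u_i|\le1$ and $|\Theta(u)|\gg\alpha(Y)^{g-ls}R^{-g}$. For these we have $|u^{\nu_j}f_j|_Y\ll R^r$. Minkowski's theorem, applied to a dilate of the convex hull of the $\pm u^{\nu_j}f_j$, gives a non-zero $F\in\Gamma$ with
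$$|F|_Y\ll R^r|\Theta(u)|^{-1/s}\ll R^b\alpha(Y)^{d-b}\le R^{2b}\max(\alpha(Y),R^{-1})^d,$$
where $b=r+g/s\le\min(d,nr)$. It remains to take $d\ge2nr/\epsilon$.
\end{proof}

We now introduce the sublattices and compute their effect on heights.

\begin{lemma}\label{zoom}
Let $p\nmid2\Delta_\L$ be prime and let $\xi\in X_p(\F_p)$. There is a sublattice $\L_\xi\supset p^2\L$ of index $p^n$, with image $\xi$ in $\P(\L/p\L)$, which contains every primitive zero in $\L$ reducing to $\xi$. It satisfies
$$Q_{\L_\xi}=p^{-2}Q_\L,\qquad\Delta_{\L_\xi}=\Delta_\L,\qquad\alpha_{\L_\xi}(X)=p^{-1}\alpha_\L(X).$$
Let $Y$ be a variety of dimension $k$, and suppose that exactly $j$ of the following two conditions hold:
\begin{enumerate}
\item[(i)] $\xi$ lies on $Y_p$;
\item[(ii)] the tangent hyperplane to $X_p$ at $\xi$ contains a geometric component of $Y_p$.
\end{enumerate}
Then $\alpha_{\L_\xi}(Y)\le p^{-(k+2-j)/(k+1)}\alpha_\L(Y)$.
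\end{lemma}

\begin{proof}
By Hensel's lemma there are coordinates on $\L\otimes\Z_p$ in which $\xi=[1:0:\dots:0]$ and
$$Q_\L=z_0z_{m+1}+q(z_1,\dots,z_m).$$
Define $\L_\xi$ by the conditions $p\mid z_1,\dots,z_m$ and $p^2\mid z_{m+1}$. In view of \eqref{alphaX}, only the last assertion needs proof.

We choose linear forms $u_0,\dots,u_k$ over $\overline\F_p$ which cut $Y_p$ down to the empty set, one dimension at a time. If (ii) fails we begin with $u_0=z_{m+1}$, and give it weight $w_0=2$. If (i) holds we end with a general form $u_k$, of weight $w_k=0$. These rules do not conflict, since (i) implies (ii) when $k=0$. Every other $u_i$ is a general combination of $z_1,\dots,z_{m+1}$, of weight $w_i=1$. Then $\sum w_i=k+2-j$.

Lift the $u_i$ to forms of the same shape over the integers of an unramified extension of $\Q_p$. Then $C_Y(u_0,\dots,u_k)$ is a unit, while each $p^{-w_i}u_i$ is integral on $\L_\xi$. So the primitive Chow form for $\L_\xi$ is $aC_Y$ with $p^{(k+2-j)\deg Y}\mid a$.
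\end{proof}

Call $\L$ \emph{regular} if $Q_\L$ is irreducible over $\F_p$ for every prime $p$, and if the three largest absolute values of the eigenvalues of $Q$ with respect to $|\cdot|$ are equal. If $\L$ is regular, so is $\L_\xi$. The following reduction adapts the treatment of conics in \cite[Lemmas 2.2 and 2.6]{BHB18}.

\begin{lemma}\label{cover}
If $\L$ is $R$-bounded, then $S(\L)$ is covered by $O(R^\epsilon)$ sets $S(\L')$, where each $\L'$ is regular and $R^{O_n(1)}$-bounded, with $s_1(\L')\gg s_1(\L)$ and $\alpha_{\L'}(X)\ll\alpha_\L(X)$.
\end{lemma}

\begin{proof}
Suppose that $Q_\L\equiv L_1L_2\bmod p$. If $L_1$ and $L_2$ are proportional, all zeros lie in the sublattice $p\mid L_1$. Passing to it lowers $v_p(\Delta_\L)$ by at least $n-2$, and we start again. Otherwise Hensel's lemma gives coordinates over $\Z_p$ in which $Q_\L=z_1z_2+p^aq(z_3,\dots,z_n)$, with $q$ primitive and $(n-2)a\le v_p(\Delta_\L)$. The zeros then lie in the $a+1$ sublattices given by $p^i\mid z_1$, $p^{a-i}\mid z_2$. On each of them the form becomes $z_1'z_2'+q$, which is irreducible modulo $p$. Treating each $p\mid\Delta_\L$ in turn, we obtain $O(R^\epsilon)$ sublattices, by the divisor bound, each of index at most $|\Delta_\L|$.

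Next write $Q_\L=\sum a_iw_i^2$ in orthonormal coordinates, with $|a_1|\ge\dots\ge|a_n|$. Since $|\Delta_\L|\ge1$ we have $|a_1/a_n|\le R^{O(1)}$. Put $y_i=|a_i/a_3|^{1/2}w_i$ for $i=1,2$, and $\tau=|a_2/a_3|^{1/2}$. A zero in the unit ball satisfies $|y_2|\le\tau$ and $|y_1^2\pm y_2^2|\le1$, with the sign of $a_1a_2$. If this sign is positive, put $y_i'=y_i$. Otherwise there is a power of two $t$, with $\tau^{-1}\ll t\ll\tau$, such that $y_1+y_2\ll t$ and $y_1-y_2\ll t^{-1}$. In this case define $y_1'\pm y_2'=t^{\mp1}(y_1\pm y_2)$.

For a small constant $c$, the zero lies in the unit ball of the norm
$$|\x|'=c\,(y_1'^2+y_2'^2+w_3^2+\dots+w_n^2)^{1/2}.$$
There are $O(\log R)$ such norms. They satisfy the eigenvalue condition, and $|\x|\ll|\x|'\ll R^{O(1)}|\x|$. Combining them with the sublattices above proves the lemma.
\end{proof}

\begin{lemma}\label{div}
Suppose that $Q$ is not split and $\L$ is regular. If $Y$ has dimension $m-1$ and $S(\L)\not\subset Y$, then $\alpha(Y)^m\ll\alpha(X)^{m+1}$.
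\end{lemma}

\begin{proof}
The divisor $Y$ is cut out on $X$ by a rational form $F$, of degree $d$ say. For $m\ge3$ this is Klein's theorem. For $m=2$ it holds because Galois conjugation exchanges the two rulings, so that $Y$ has bidegree $(d,d)$.

Choose $F$ integral, with its class modulo $Q_\L$ divisible by no prime. Up to sign, $\Res(X,F)$ is the resultant of the $n$ forms $Q_\L,F,u_1,\dots,u_m$. It is non-zero modulo every $p$, because $Q_\L$ and $F$ are coprime modulo $p$ by regularity. Hence $\Res(X,F)=\pm C_Y$.

We claim that $|\Res(X,F)|\gg|C_X|^d|F|_X^2$. This is a statement about real forms. It is homogeneous in $C_X$ and in $F$, and depends only on $F$ modulo $Q$. So we may use orthonormal coordinates, take $Q=\sum c_iw_i^2$ with $|c_1|=|c_2|=|c_3|=1\ge|c_i|$, and take the coefficient vector of $F$ to be a unit vector orthogonal to the multiples of $Q$. These pairs $(Q,F)$ form a compact set. The resultant is a non-zero polynomial for each of them, since $Q$ has rank at least three and is therefore irreducible. The claim follows.

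A point of $S(\L)$ outside $Y$ shows that $|F|_X\ge1$. Thus $|C_Y|\gg|C_X|^d$, which is the assertion since $\deg Y=2d$.
\end{proof}

\section{Proof of Theorem \ref{many}}

The main step is an estimate for general lattices.

\begin{proposition}\label{main}
Let $n\ge5$. If $\L$ is $R$-bounded, then
\begin{equation}\label{mainbd}
\#S(\L)\ll R^\epsilon\left(\alpha_\L(X)^m+s_1(\L)^{-(m-1)}\right).
\end{equation}
\end{proposition}

\begin{proof}
Denote the given lattice by $\L_0$. By Lemma \ref{cover} we may assume it is regular, and we may assume $S(\L_0)\ne\varnothing$. Define integers
$$\beta_0=0,\qquad\beta_{k+1}=(k+1)(\beta_k+3).$$
Fix a prime $p\nmid2\Delta_{\L_0}$ with $R^\epsilon\le p\le2R^\epsilon$, where $\epsilon$ is so small that $p^{\beta_m}\le R$. It suffices to prove \eqref{mainbd} with $p^{O_n(1)}$ in place of $R^\epsilon$.

Let $\Xi(\L)$ be the set of reductions modulo $p$ of the points of $S(\L)$, and call the $\L_\xi$ with $\xi\in\Xi(\L)$ the \emph{children} of $\L$. Let $\mathcal L_j$ be the $j$-th generation of descendants of $\L_0$, counted with multiplicity. We consider $j\le J$, where $J=O(1)$ is the least integer with $p^J\ge R^3$. All these lattices are regular and $R^9$-bounded. For each $j$ the sets $S(\L)$ with $\L\in\mathcal L_j$ are non-empty and cover $S(\L_0)$. Since $\#\Xi(\L)\ll p^m$, we have
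\begin{equation}\label{mass}
\sum_{\L\in\mathcal L_j}\alpha_\L(X)^m\ll\alpha_{\L_0}(X)^m.
\end{equation}

If $E\subset\Q^n$ is a two-dimensional subspace, then $\L_\xi\cap E$ has index at least $p$ in $\L\cap E$. So for $\L\in\mathcal L_J$ we have $\det(\L\cap E)\gg p^JR^{-2}\ge R$, and $S(\L)$ cannot contain two points. Therefore
\begin{equation}\label{leaves}
\#S(\L_0)\le\#\mathcal L_J.
\end{equation}

By Lemma \ref{small}, for every $e$ there is $d=d(e)$ such that, for each of our lattices and each variety $Z$ of degree at most $e$, some integral form $F_Z$ of degree $d$ satisfies
$$0<|F_Z|_Z^{1/d}\ll p\max(\alpha(Z),R^{-1}).$$
Put $e_m=2$ and $e_{k-1}=e_kd(e_k)$. Call a variety of dimension $k$ \emph{admissible} if its degree is at most $e_k$, and set
$$\Phi(\L)=\sup_{Y\text{ admissible}}p^{\beta_{\dim Y}}\alpha_\L(Y).$$
Since $S(\L)\ne\varnothing$, and by \eqref{triv}, we have $1\le\Phi(\L)\ll p^{\beta_m}/s_1(\L)$. We shall prove that
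\begin{equation}\label{key}
\sum_{\xi\in\Xi(\L)}\Phi(\L_\xi)^{m-1}\ll\Phi(\L)^{m-1}+p^{O_n(1)}\alpha_\L(X)^m.
\end{equation}
Applying this $J$ times and using \eqref{mass}, we get
$$\#\mathcal L_J\le\sum_{\L\in\mathcal L_J}\Phi(\L)^{m-1}\ll\Phi(\L_0)^{m-1}+p^{O_n(1)}\alpha_{\L_0}(X)^m.$$
With \eqref{leaves} this gives the proposition.

To prove \eqref{key}, fix $\L$ and write $\Phi=\Phi(\L)$. We first show that only $O(1)$ varieties come close to the supremum. For admissible $Z$ of dimension $k$, choose $F_Z$ as above with $d=d(e_k)$, so that
\begin{equation}\label{FZ}
|F_Z|_Z^{1/d}\ll p^{1-\beta_k}\Phi.
\end{equation}
Let $\mathcal T$ be the smallest set of varieties that contains $X$ and, together with any $Z$, all components of $Z\cap\{F_Z=0\}$. By B\'ezout's theorem it consists of $O(1)$ admissible varieties.

Let $Y$ be any variety, of dimension $k$, and let $Z$ be a minimal member of $\mathcal T$ containing it. We claim that
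\begin{equation}\label{gap}
\alpha_\L(Y)\ll p^{1-\beta_{\dim Z}/(k+1)}\Phi,
\end{equation}
with a constant that may depend on $\deg Y$. By minimality, $F_Z$ does not vanish identically on $Y$. By induction on $k$, the components $W$ of $Y\cap\{F_Z=0\}$ satisfy $\alpha_\L(W)\ll p\Phi$; there are none if $k=0$. Lemma \ref{bez} and \eqref{FZ} now give $\alpha_\L(Y)^{k+1}\ll p^{-\beta_{\dim Z}}(p\Phi)^{k+1}$, which is \eqref{gap}.

If $Y$ is admissible and $Y\notin\mathcal T$, then $\dim Z\ge k+1$. In that case \eqref{gap} yields
$$p^{\beta_k}\alpha_{\L_\xi}(Y)\le p^{\beta_k}\alpha_\L(Y)\ll p^{-2}\Phi.$$
The left side of \eqref{key} is therefore
$$\ll p^{m-2(m-1)}\Phi^{m-1}+\sum_{Z\in\mathcal T}\Sigma_Z,\qquad\Sigma_Z=\sum_{\xi\in\Xi(\L)}\left(p^{\beta_{\dim Z}}\alpha_{\L_\xi}(Z)\right)^{m-1}.$$
The first term is at most $\Phi^{m-1}$. To bound $\Sigma_Z$ we put $k=\dim Z$ and distinguish three cases.

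Suppose first that $k\le m-2$. Condition (i) of Lemma \ref{zoom} holds for $O(p^k)$ points $\xi$. If the tangent hyperplane at $\xi$ contains a given point $z$ of $X_p$, then $\xi$ lies on the tangent hyperplane at $z$. Taking one $z$ on each component of $Z_p$, we see that (ii) holds for $O(p^{m-1})$ points $\xi$. Separating the cases $j=0,1,2$ of the lemma gives
$$\Sigma_Z\ll\Phi^{m-1}\left(p^{m-\frac{(m-1)(k+2)}{k+1}}+1+p^{k-\frac{(m-1)k}{k+1}}\right)\ll\Phi^{m-1},$$
because $k+1\le m-1$.

Suppose next that $k=m-1$ and $S(\L)\subset Z$. Then $\Xi(\L)\subset Z_p$ has $O(p^{m-1})$ elements. A component of $Z_p$ lying in two different hyperplanes would be a linear space of dimension $m-1$. The smooth quadric $X_p$ contains no such space, as $m-1>m/2$. So (ii) holds for $O(1)$ points $\xi$, and $j=1$ for the others. Again $\Sigma_Z\ll\Phi^{m-1}$.

In the remaining case, either $Z=X$ or Lemma \ref{div} applies to $Z$. Thus $\alpha_\L(Z)^{m-1}\ll\alpha_\L(X)^\gamma$, with $\gamma=m-1$ or $\gamma=m-1/m$. Using $t\le1+t^{m/\gamma}$ for $t\ge0$, we get
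$$\Sigma_Z\ll p^{O_n(1)}\alpha_\L(X)^\gamma\ll1+p^{O_n(1)}\alpha_\L(X)^m.$$
Since $\Phi\ge1$, this proves \eqref{key}.
\end{proof}

For $\L=\L(B)$, the bound \eqref{mainbd} loses a factor $(BH)^\epsilon$. We now remove $B$ from this factor. The argument is also valid for $n=4$.

\begin{lemma}\label{boot}
Let $n\ge4$, and suppose that $Q$ satisfies \eqref{mainbd} for all $\epsilon$, all $R$ and all $R$-bounded lattices. Then
$$N(Q,B)\ll H^\epsilon\left(B^mH^{-\theta}+B^{m-1}\right).$$
\end{lemma}

\begin{proof}
Put $W=C_0H$ and $U=W^n$, where $C_0$ is large. Implied constants do not depend on $C_0$ until it is fixed. By \eqref{mainbd} and \eqref{std},
\begin{equation}\label{short}
N(Q,T)\ll U^{3\epsilon}(T^mH^{-\theta}+T^{m-1})\qquad(1\le T\le U^2).
\end{equation}
So we may assume that $B>U^2$. Let $K=\sup_{1\le T\le B}N(Q,T)/T^m$.

Given $U^2<T\le B$, choose a prime $p\in[T/U,2T/U]$. Then $p>U>2|\Delta_{\Z^n}|$, and we may apply Lemma \ref{zoom} to $\L=\L(T)$. Let $\y_\xi$ be a non-zero vector of $\L_\xi$ with least supremum norm $\|\y_\xi\|$, and put $t_\xi=T/\|\y_\xi\|$. Minkowski's theorem gives $\|\y_\xi\|\le p$, so $t_\xi\ge U/2$. We have $s_1(\L_\xi)\asymp1/t_\xi$, $\det\L_\xi\asymp U^{-n}$ and $|Q_{\L_\xi}|\asymp HU^2$. Hence $\L_\xi$ is $O(t_\xi^n)$-bounded, and
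$$\#S(\L_\xi)\ll t_\xi^\epsilon\left(U^mH^{-\theta}+t_\xi^{m-1}\right).$$
The $\xi$ with $\|\y_\xi\|>p/W$ have $t_\xi<UW$. As $W^{m-1}/U\le H^{-\theta}$, they contribute $O(T^m(UW)^\epsilon H^{-\theta})$ to $N(Q,T)$.

If $\|\y_\xi\|\le p/W$, then $Q(\y_\xi)$ is a multiple of $p^2$ of modulus less than $p^2$, and so vanishes. Also $\y_\xi$ is non-zero modulo $p$. It therefore determines $\xi$, and by minimality it is primitive in $\Z^n$. Summing over dyadic ranges of $\|\y_\xi\|$, we find that these $\xi$ satisfy
$$\sum_\xi t_\xi^{\,a}\ll K(p/W)^m(UW)^a\qquad(0\le a\le m-\tfrac12).$$
They therefore contribute $\ll KT^mW^{-m}(UW)^\epsilon\le KT^m/W$. Altogether
\begin{equation}\label{long}
N(Q,T)/T^m\ll U^{3\epsilon}H^{-\theta}+K/W\qquad(U^2<T\le B).
\end{equation}

From \eqref{short} and \eqref{long} we get $K\ll U^{3\epsilon}+K/W$. Fixing $C_0$ large enough in terms of $n$ and $\epsilon$, we deduce that $K\ll U^{3\epsilon}$. Then \eqref{long} gives $N(Q,B)\ll U^{3\epsilon}B^mH^{-\theta}$, as required.
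\end{proof}

Proposition \ref{main} and Lemma \ref{boot} prove Theorem \ref{many} when $H\le B^{O_n(1)}$. We reduce to this case by a variant of an argument of Heath-Brown \cite[proof of Theorem 4]{HB02}. By Cramer's rule, the space of quadratic forms vanishing at all the points counted is spanned by integral forms of height at most $B^c$, where $c=c(n)\ge1$. If it has dimension one, then $H\le B^c$.

Otherwise, since the space contains $Q$, after enlarging $c$ we can find in it independent integral forms $G_1,G_2$ of height at most $B^c$, with $G_1$ non-singular. Choose an integer $t\in[B^{3c+5},B^{3c+5}+n+1]$ for which $tG_1+G_2$ is non-singular. The content of this form divides all the $2\times2$ minors of the coefficients of $G_1$ and $G_2$, so it is at most $2B^{2c}$. Its primitive part $G$ thus satisfies $B^3\le\|G\|\le B^{O_n(1)}$. As $3\theta\ge1$, we obtain $N(Q,B)\le N(G,B)\ll B^{m-1+\epsilon}$. This completes the proof of Theorem \ref{many}.

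\section{Proof of Theorem \ref{four}}

Now $m=2$. We shall use two known results on curves. By Walsh \cite{Walsh}, an irreducible projective curve of degree $e$ has $O(B^{2/e})$ rational points of height at most $B$. Secondly, an absolutely irreducible ternary form of degree $e$ has
\begin{equation}\label{plane}
O(V^{1/e+\epsilon})
\end{equation}
primitive zeros in a box $|x_i|\le B_i$, where $B_i\ge1$ and $V=B_1B_2B_3$ \cite[Theorem 3]{HB02}. For $e=2$ this improves to $O(1+V^{1/3})$, for any $B_i>0$; see \cite[Theorem 6]{BHB05} and \cite[Lemma 2.5]{BHB18}.

\subsection*{Non-square discriminant}
In this case $X$ contains no $\Q$-line, so all curves have degree at least two.

\begin{lemma}\label{curve}
If $\L$ is $R$-bounded and $Y$ is a curve, then
$$\#(S(\L)\cap Y)\ll R^\epsilon(1+\alpha_\L(Y)).$$
\end{lemma}

\begin{proof}
We may assume that $Y$ is geometrically irreducible, since otherwise it has $O(1)$ rational points. If $\alpha(Y)\le R^{-\epsilon}$, then Lemma \ref{small} gives an integral form of bounded degree with $0<|F|_Y<1$. There are then $O(1)$ points, by B\'ezout's theorem.

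Otherwise the coefficients of $C_Y$ in a reduced basis are at most $R^{O(1)}$ in modulus. By Noether's theorem, $C_Y$ remains absolutely irreducible modulo all primes not dividing a certain non-zero integer of size $R^{O(1)}$. Choose such a prime $p\nmid2\Delta_\L$ in $[P,2P]$, where $P=R^\epsilon(1+\alpha(Y))\ll R^2$. Then $Y_p$ contains no line, whereas each tangent plane meets $X_p$ in two lines. So condition (ii) of Lemma \ref{zoom} never holds, and $\alpha_{\L_\xi}(Y)\le R^{-\epsilon}$ for each of the $O(p)$ points $\xi\in Y_p(\F_p)$. Since $\L_\xi$ is $R^{O(1)}$-bounded, the first argument shows that each $\xi$ contributes $O(1)$ points.
\end{proof}

\begin{lemma}\label{surface}
If $\L$ is $R$-bounded, then all but $O(R^\epsilon\alpha_\L(X)^2)$ points of $S(\L)$ lie on $O(R^\epsilon)$ curves of degree $O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cover} we may assume that $\L$ is regular. Fix a prime $p\nmid2\Delta_\L$ in $[R^\epsilon,2R^\epsilon]$ and form the descendants of $\L$ as before. By \eqref{triv} we reach $\alpha(X)\le1/p$ within $O(1)$ generations, and all the lattices up to that point are $R^{O(1)}$-bounded. Call $\L'$ \emph{terminal} if some form of degree $d$, not divisible by $Q$, vanishes on $S(\L')$. By Lemma \ref{small} we can choose $d=O(1)$ so that all of these lattices with $\alpha(X)\le1/p$ are terminal.

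If $\L$ is terminal we are done. Otherwise, stop each line of descent at its first terminal lattice $\L''$, with parent $\L'$ say. Then $S(\L'')$ lies on $O(1)$ curves $Y$, and none of them contains $S(\L')$, since $\L'$ is not terminal. Lemma \ref{div} gives $\alpha_{\L'}(Y)\ll\alpha_{\L'}(X)^{3/2}$. As $\alpha_{\L'}(X)>1/p$, Lemma \ref{curve} shows that
$$\#S(\L'')\ll R^\epsilon\left(1+\alpha_{\L'}(X)^{3/2}\right)\ll R^\epsilon p^2\alpha_{\L'}(X)^2.$$
Each $\L'$ has $O(p^2)$ children, so by \eqref{mass} the total is $O(R^\epsilon p^4\alpha_\L(X)^2)$.
\end{proof}

The last two lemmas and \eqref{triv} show that \eqref{mainbd} holds. So Lemma \ref{boot} gives the first bound of Theorem \ref{four} when $H\le B$.

Suppose that $H>B$. If the points counted lie on a second quadric, then Walsh's bound gives $N(Q,B)\ll B$. Otherwise nine of them determine $Q$, so that $H\ll B^{18}$ and $\L(B)$ is $B^{O(1)}$-bounded. By Lemma \ref{surface}, all but $O(B^2H^{-1/3+\epsilon})$ of the points lie on $O(B^\epsilon)$ curves $Y$ of bounded degree. Lemma \ref{small} provides an integral form $F$, of degree $d=O(1)$, with $0<|F|_X^{1/d}\ll B^{5/6+\epsilon}$. The points with $F=0$ number $O(B)$, by Walsh's bound. If $F$ does not vanish identically on $Y$, then Lemma \ref{bez} and \eqref{triv} give $\alpha(Y)^2\ll B^{11/6+\epsilon}$. By Lemma \ref{curve}, these curves together contribute $O(B^{11/12+3\epsilon})$. This proves the first bound.

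\subsection*{Square discriminant}
As in \cite{Comtat}, we treat the lines separately. The following lemma is implicit in that paper, and we include a short proof.

\begin{lemma}\label{offlines}
All but $O(B^2)$ points of $S(\L(B))$ lie on a set of $O(B^2)$ rational lines of $X$.
\end{lemma}

\begin{proof}
First consider a box $|x_i|\le B_i$ with $B_i\ge1$ and $B_1\cdots B_4\ll T^4$. A curve of degree at most four which is not a line has $O(T^{3/2})$ points in this box. Indeed, we may assume that it is geometrically irreducible. One of the four coordinate projections then maps it onto a plane curve of degree at least two, and \eqref{plane} or its refinement applies.

Choose a prime $p\nmid2\Delta_{\Z^4}$ with $p\ll\log2H$. Starting from $\L(B)$, let each point descend repeatedly to the lattice $\L_\xi$ given by its reduction. We stop as soon as $S(\L)$ lies on a second quadric. If this happens at $\L(B)$ we are done. In the coordinates of Lemma \ref{zoom}, a point reducing to $\xi$ has $p\nmid z_0$, which leaves only $p^2$ possibilities for its next reduction. Hence $O(p^{2j})$ lattices are reached in generation $j$.

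Suppose that we do not stop at a lattice $\L$ of generation $j$, and put $T=B/p^j$. Then $S(\L)$ is not contained in a plane, so $s_4\le1$, while $s_1\cdots s_4\asymp T^{-4}$. In a reduced basis, $S(\L)$ therefore lies in a box as above. Nine of its points determine $Q_\L$, whose coefficients are thus $O(T^{72})$. It follows that $HT^2\asymp|Q_\L|\ll T^{80}$, whence $T\gg H^{1/80}$. In particular the process ends.

Each child of $\L$ at which we stop gives at most four lines and $O(T^{3/2})$ other points. The total number of lines and of other points is therefore
$$\ll\sum_{j:\,B/p^j\gg H^{1/80}}p^{2j+2}(B/p^j)^{3/2}\ll p^2B^2H^{-1/160}\ll B^2.\qedhere$$
\end{proof}

For a rational line $L$, let $h(L)$ be the usual Euclidean length of its primitive Pl\"ucker vector in $\bigwedge^2\Z^4$.

\begin{lemma}\label{lines}
There are $O(1+TH^{-1/3})$ rational lines $L\subset X$ with $h(L)\le T$.
\end{lemma}

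\begin{proof}
Consider a ruling that contains at least three rational lines. Its Pl\"ucker vectors form a smooth conic in the projective plane attached to a saturated subgroup $\Gamma\subset\bigwedge^2\Z^4$ of rank three. Applying the bound for conics in a reduced basis of $\Gamma$, we find $O(1+T(\det\Gamma)^{-1/3})$ lines. So it suffices to show that $\det\Gamma\gg H$.

For $\omega\in\bigwedge^2\Z^4$, regard $\omega\wedge\x$ as a linear form, which vanishes at $\x$. The cross product of the three linear forms $\omega_i\wedge\x$ is then proportional to $\x$. It therefore equals $G(\x)\x$, where $G$ is an integral quadratic form depending linearly on $\omega_1\wedge\omega_2\wedge\omega_3$.

Suppose that the $\omega_i$ represent three lines of the ruling. Then $G(\x)=0$ exactly when some line through $[\x]$ meets all three, that is, when $[\x]\in X$. So $G$ is a non-zero multiple of $Q$. By linearity the same holds when the $\omega_i$ form a basis of $\Gamma$. Since $Q$ is primitive, we get $H\le\|G\|\ll\det\Gamma$.
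\end{proof}

A rational line $L$ contains $O(1+B^2/h(L))$ of our points. The last two lemmas and dyadic summation give
$$N(Q,B)\ll B^2+\sum_{h(L)\le B^2}\frac{B^2}{h(L)}\ll B^2+B^2H^{-1/3}\log B,$$
and Theorem \ref{four} is proved.

\section{Proof of Theorem \ref{lower}}

It is enough to realise each term separately. We use the classical facts that $y_1^2+\dots+y_{r-1}^2-y_r^2$ has $\gg T^{r-2}$ primitive zeros of size at most $T$, for $r\ge3$ and $T\ge1$, and that $y_1^2+y_2^2-y_3^2-y_4^2$ has $\gg T^2\log T$.

For an integer $h\ge H$, the forms
$$x_1^2+\dots+x_{n-2}^2-x_{n-1}^2+hx_n^2\qquad\text{and}\qquad x_1x_2-hx_3x_4$$
have $\gg B^{n-3}$ and $\gg B^2$ primitive zeros in the box, respectively. This accounts for the second terms.

For the first terms, let $t=\lceil H^{1/(2n-2)}\rceil+1$ and make the unimodular substitution
$$x_i=y_i-ty_{i+1}\quad(i<n),\qquad x_n=y_n.$$
Put $Q(\x)=Q_0(\y)$, where $Q_0$ is $y_1^2+\dots+y_{n-1}^2-y_n^2$ or $y_1^2+y_2^2-y_3^2-y_4^2$. Then $Q$ is primitive and has the same discriminant as $Q_0$. The coefficient of $x_n^2$ in $Q$ is $Q_0(t^{n-1},\dots,t,1)\ge t^{2n-2}\ge H$, and
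$$N(Q,B)\ge N\big(Q_0,B/(t+1)\big).$$
For the first choice of $Q_0$ this is $\gg B^{n-2}H^{-\theta}$ if $B\ge t+1$. For the second it is $\gg B^2H^{-1/3}\log B$ if $B\ge(t+1)^2$. For smaller $B$ the first term in each bound is dominated by the second. This proves Theorem \ref{lower}.

\begin{thebibliography}{99}

\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, Heights of projective varieties and positive Green forms. \emph{J. Amer. Math. Soc.} 7 (1994), 903--1027.

\bibitem{Br} T. D. Browning, Density of integer solutions to diagonal quadratic forms. \emph{Monatsh. Math.} 152 (2007), 13--38.

\bibitem{BHB05} T. D. Browning and D. R. Heath-Brown, Counting rational points on hypersurfaces. \emph{J. Reine Angew. Math.} 584 (2005), 83--115.

\bibitem{BHB18} T. D. Browning and D. R. Heath-Brown, Counting rational points on quadric surfaces. \emph{Discrete Anal.} (2018), Paper No. 15.

\bibitem{BV} T. D. Browning and M. Verzobio, Towards linear growth for biprojective hypersurfaces of small dimension. arXiv:2610.13163.

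\bibitem{Ch} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France} 117 (1989), 305--318.

\bibitem{Comtat} F. Comtat, A uniform estimate for the density of rational points on quadrics. \emph{J. Th\'eor. Nombres Bordeaux} 31 (2019), 243--253.

\bibitem{DP} S. David and P. Philippon, Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores. \emph{Ann. Scuola Norm. Sup. Pisa} (4) 28 (1999), 489--543.

\bibitem{EV} J. Ellenberg and A. Venkatesh, On uniform bounds for rational points on nonrational curves. \emph{Int. Math. Res. Not.} (2005), 2163--2181.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture. \emph{Ann. of Math.} 147 (1998), 93--141.

\bibitem{HB96} D. R. Heath-Brown, A new form of the circle method, and its application to quadratic forms. \emph{J. Reine Angew. Math.} 481 (1996), 149--206.

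\bibitem{HB02} D. R. Heath-Brown, The density of rational points on curves and surfaces. \emph{Ann. of Math.} 155 (2002), 553--595.

\bibitem{Liu} C. Liu, Uniform lower bound of arithmetic Hilbert--Samuel function of hypersurfaces. arXiv:2410.12821.

\bibitem{Ph} P. Philippon, Crit\`eres pour l'ind\'ependance alg\'ebrique. \emph{Publ. Math. IH\'ES} 64 (1986), 5--52.

\bibitem{Walsh} M. N. Walsh, Bounded rational points on curves. \emph{Int. Math. Res. Not.} (2015), 5644--5658.

\bibitem{Zh} S. Zhang, Positive line bundles on arithmetic varieties. \emph{J. Amer. Math. Soc.} 8 (1995), 187--221.

\end{thebibliography}

\end{document}
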